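\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\TP}{TP}
\DeclareMathOperator{\Gr}{Gr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The volume of the totally positive matrices and of the positive Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

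\begin{document}

\begin{abstract}
A matrix is totally positive if all of its minors are positive; Monge matrices are the tropical limits of such matrices.
We prove that the fraction of the standard simplex occupied by the totally positive $p\times q$ matrices is exactly the reciprocal of the product of the entries of the $p\times q$ Pascal matrix.
We then determine the Haar volume of the positive Grassmannian $\Gr^{>0}_{k,n}$ up to a bounded factor per dimension, uniformly in $k$ and $n$.
For example, a random $n$-dimensional subspace of $\R^{2n}$ is totally positive with probability $\exp\bigl(-\frac{7\zeta(3)}{2\pi^2}n^3+O(n^2)\bigr)$.
For every fixed $k$ we also find the exact exponential constant.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{From Monge matrices to total positivity}

A real matrix $A$ is \emph{totally positive} if all of its minors are positive.
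These matrices go back to Fekete, Schoenberg, and Gantmacher--Krein, and they play a central role in approximation theory, probability, and algebraic combinatorics~\cite{Pinkus,Postnikov}.
If we write $A_{ij}=e^{-M_{ij}}$, then nonnegativity of the $2\times2$ minors of $A$ becomes the \emph{Monge condition}
\begin{equation}\label{Monge}
M_{ij}+M_{IJ}\le M_{iJ}+M_{Ij}\qquad\text{for all $i<I$ and $j<J$}.
\end{equation}
In fact, the Monge matrices are the tropicalization of the totally positive ones~\cite{GN}.

Erickson and Jones~\cite{EJ} recently measured how rare the Monge condition is.
They expressed the relative volume $\Vol(\M_{pq})$ of the Monge matrices in the standard simplex of $\R^{p\times q}$ as a sum over certain Delannoy paths.
This number is the limit, as $t\to0$, of the probability that a matrix of independent Gamma$(t)$ entries is totally positive (Proposition~\ref{prop:Monge}).
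In this paper we ask how rare total positivity itself is, in its two basic settings.

The first setting is the direct counterpart of the Monge polytope, namely
\[
\T_{pq}\coloneqq\bigl\{\text{totally positive $p\times q$ matrices with entries summing to $1$}\bigr\}.
\]
Its volume $\Vol(\T_{pq})$ relative to the simplex is the probability that a matrix of independent standard exponential entries (the case $t=1$ above) is totally positive.
The second setting is the \emph{positive Grassmannian} $\Gr_{k,n}^{>0}$, the set of $k$-dimensional subspaces of $\R^n$ whose Pl\"ucker coordinates are nonzero and of one sign.
We write
\[
\nu_{k,n}\coloneqq\text{the measure of $\Gr^{>0}_{k,n}$ under the $O(n)$-invariant probability measure}.
\]
Equivalently, $\nu_{k,n}$ is the probability that all maximal minors of a $k\times n$ standard Gaussian matrix have the same sign.
In the distribution on order types studied in~\cite{BRS}, it is the probability of the alternating oriented matroid, the order type of the cyclic polytope.

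Much is known about the combinatorics~\cite{Postnikov} and topology~\cite{GKL} of these spaces.
The earlier results on their volumes known to us are low-dimensional.
Two rows amount to sorting, and three rows lead to Sylvester's problem on random points in convex position in the plane~\cite{Valtr,Barany,BRSZ}.

\subsection*{Main result: a product formula}

The set $\T_{pq}$ is cut out by determinants of all sizes, yet its volume turns out to be simpler than that of its tropical limit.

\begin{maintheorem}[see Theorem~\ref{thm:beta}]\label{main:product}
For all $p,q\ge1$,
\[
\Vol(\T_{pq})=\prod_{i=1}^p\prod_{j=1}^q\binom{i+j-2}{i-1}^{-1}.
\]
\end{maintheorem}

For instance, the $3\times3$ Pascal matrix is $\left[\begin{smallmatrix}1&1&1\\1&2&3\\1&3&6\end{smallmatrix}\right]$, so $\Vol(\T_{3,3})=1/108$.
The corresponding value in~\cite{EJ} is $\Vol(\M_{3,3})=17/1296$.
Here are the first values of $1/\Vol(\T_{pq})$:
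\[
\begin{array}{c|rrrr}
p\backslash q&2&3&4&5\\\hline
2&2&6&24&120\\
3&6&108&4320&324000\\
4&24&4320&3456000&9072000000
\end{array}
\]
When $p=3$, the normalized columns are uniform points in a triangle, and total positivity says that they form, in order, a convex chain between two given vertices.
Multiplying by $q!$, we recover the convex chain probability $2^q/(q!\,(q+1)!)$ of B\'ar\'any, Rote, Steiger, and Zhang~\cite{BRSZ}.
Thus Theorem~\ref{main:product} extends their formula to every dimension.
It also governs other distributions of the entries.
By Corollary~\ref{cor:universal}, an $n\times n$ matrix with independent Gaussian or uniform entries is totally positive with probability
\[
\exp\Bigl(-\tfrac{4\log2-1}{3}\,n^3+O(n^2\log n)\Bigr).
\]

\subsection*{Main result: the positive Grassmannian}

Since $\nu_{k,n}=\nu_{n-k,n}$, we assume that $k\le n/2$.
The dimension $k(n-k)$ then has order $kn$, so the next theorem gives the volume up to a bounded factor per dimension.

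\begin{maintheorem}[see Theorem~\ref{thm:uniform}]\label{main:uniform}
For all $1\le k\le n/2$, with an absolute implied constant,
\[
\log\nu_{k,n}=-\frac{n^3}{2\pi^2}\sum_{m=1}^\infty\frac{\sin^2(\pi mk/n)}{m^3}+\frac{kn}{2}\log\frac nk+O(kn).
\]
In particular, $\log\nu_{n,2n}=-\frac{7\zeta(3)}{2\pi^2}n^3+O(n^2)$.
\end{maintheorem}

When $k$ is fixed, we also identify the bounded factor.

\begin{maintheorem}[see Theorem~\ref{thm:fixed}]\label{main:fixed}
For every fixed $k\ge1$,
\[
\lim_{n\to\infty}n^{\binom k2}\,\nu_{k,n}^{1/n}
=c_k\coloneqq\frac{\Gamma(k/2)}{2(\pi k)^{k/2}}\,(2\pi e)^{\binom k2}\prod_{i=1}^{k-1}\frac{i!\,(i-1)!}{i^i}.
\]
\end{maintheorem}

This is an analogue, in every dimension, of B\'ar\'any's theorem~\cite{Barany} on the exponential rate for convex position in the plane.
Appendix~\ref{app} compares the two.
We do not determine the constant in the $O(kn)$ term when $k\to\infty$.

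\subsection*{Main technique: height functions}

All three theorems begin with Whitney's reduction~\cite{Whitney}, which removes one row from a totally positive matrix.
On the simplex, this step separates the volume integral into beta integrals.
On the Grassmannian it does not, but it turns the Haar density into a monomial divided by a power of the partition function of nonintersecting lattice paths.
Such a density is log-concave in logarithmic coordinates, a fact familiar from the string integrals of~\cite{AHL}.
Its maximum lies at the cyclically symmetric point studied by Karp~\cite{Karp}.

The main difficulty is to estimate the width of this maximum in all $k(n-k)$ directions at once.
We encode the paths by a height function and observe that cyclic symmetry forces its mean to be exactly $ij/n$.
The FKG inequality, a standard tool for random height functions~\cite{Sheffield}, converts this one identity into lower bounds for the probabilities of local moves.
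Resampling those moves bounds the volume from above by a product of Dirichlet integrals.
An average over independent gamma weights gives the matching lower bound.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$.
The letter $C$ denotes a positive absolute constant which may change from line to line.

\subsection*{Total positivity and the Grassmannian}

Let $\TP_{pq}$ be the set of totally positive $p\times q$ matrices.
Write $A_{R,J}$ for the submatrix with rows $R$ and columns $J$, and $|A|$ for the sum of the entries of $A$.
A matrix of independent standard exponentials, divided by its sum, is uniform on the simplex.
Hence
\begin{equation}\label{vol integral}
\Vol(\T_{pq})=\int_{\TP_{pq}}e^{-|A|}\,dA.
\end{equation}
We use \emph{Fekete's criterion}~\cite[Ch.~2]{Pinkus}: a matrix is totally positive if all minors with consecutive rows and consecutive columns are positive.

Each of the $p+q-1$ diagonals $\{(i,j):j-i=\text{const}\}$ of $A$ is the main diagonal of a square submatrix.
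Let $D(A)$ be the product of the determinants of these submatrices.
Since each column meets $p$ diagonals, multiplying a column by $a$ multiplies $D(A)$ by $a^p$.

Let $n=k+l$.
To $A\in\R^{k\times l}$ associate the row span $V(A)\in\Gr_{k,n}$ of the matrix whose $r$th row is
\[
\bigl(e_r,\ (-1)^{k-r}A_{k+1-r,1},\ \dots,\ (-1)^{k-r}A_{k+1-r,l}\bigr),\qquad r\in[k],
\]
where $e_r$ is the $r$th standard basis vector of $\R^k$.
The Pl\"ucker coordinates $\Delta_I$ of $V(A)$ are exactly the minors of $A$, including the empty minor $1$; see~\cite[\S3]{Postnikov}.
Thus $V$ identifies $\TP_{kl}$ with $\Gr_{k,n}^{>0}$, and $\|\Delta\|^2\coloneqq\sum_I\Delta_I^2=\det(I_k+AA^t)$.
The $n$ coordinates indexed by cyclic intervals of length $k$ are $1$ and the $n-1$ factors of $D(A)$.

In this chart the invariant measure is the matrix $t$-distribution~\cite[Ch.~4]{GuptaNagar}, so
\begin{equation}\label{Haar}
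\nu_{k,n}=\frac1W\int_{\TP_{kl}}\frac{dA}{\det(I_k+AA^t)^{n/2}},
\qquad W\coloneqq\pi^{kl/2}\prod_{i=1}^k\frac{\Gamma(i/2)}{\Gamma((l+i)/2)}.
\end{equation}
Transposing $A$ shows that $\nu_{k,n}=\nu_{l,n}$.

\subsection*{Gamma integrals}

For $a>0$, put
\[
g(a)\coloneqq\Gamma(a)(e/a)^a=\int_\R e^{a\xi-a(e^\xi-1)}\,d\xi.
\]
The integral shows that $g$ is decreasing.
By Stirling's formula, $g(a)$ is within a constant factor of $\max(a^{-1},a^{-1/2})$.
Consequently
\begin{equation}\label{g bounds}
g(\theta a)\le\frac{C}{\theta}\,g(a)\quad(0<\theta\le1),\qquad
\frac{g(a)g(b)}{g(a+b)}\le C\,g(\min(a,b)).
\end{equation}
For a probability vector $r=(r_1,\dots,r_L)$ with positive entries, and $z\in\R^L$, define
\[
K_r(z)\coloneqq\log\sum_jr_je^{z_j}-\sum_jr_jz_j.
\]
This function is nonnegative and depends only on the differences $z_j-z_{j+1}$.

\begin{lemma}\label{lem:Dirichlet}
For $a>0$, the integral of $e^{-aK_r(z)}$ over the $L-1$ differences $z_j-z_{j+1}\in\R$ equals $g(a)^{-1}\prod_jg(ar_j)$.
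\end{lemma}

\begin{proof}
Substitute $t_j=r_je^{z_j}/\sum_ir_ie^{z_i}$.
The integrand becomes $\prod_j(t_j/r_j)^{ar_j}$, and the measure becomes $dt_1\cdots dt_{L-1}/(t_1\cdots t_L)$.
Dirichlet's integral gives $\Gamma(a)^{-1}\prod_j\Gamma(ar_j)r_j^{-ar_j}$, which is the stated value.
\end{proof}

\subsection*{Correlation and conditioning}

We use the following case of the \emph{FKG inequality}~\cite{FKG}.
Suppose that a finite subset of $\mathbb{Z}^N$ is closed under coordinatewise maximum and minimum, and carries a probability measure proportional to the exponential of a linear function.
Then two increasing events are positively correlated.
Hence so are two decreasing events, while an increasing and a decreasing event are negatively correlated.

\begin{lemma}\label{lem:Jensen}
Let $Y$ be a random variable on a finite probability space, and let $\G$ be a $\sigma$-algebra.
Then
\[
\log\E\,e^{Y-\E Y}\ \ge\ \E\log\E\bigl[e^{Y-\E[Y\mid\G]}\bigm|\G\bigr].
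\]
\end{lemma}

\begin{proof}
Jensen's inequality gives $\log\E\,e^Y\ge\E\log\E[e^Y\mid\G]$.
Subtract $\E Y$ from both sides.
\end{proof}

In our applications, $Y$ is a $\G$-measurable term plus a sum of conditionally independent terms.
A term taking the value $z_j$ with conditional probability $r_j$ then contributes $K_r(z)$ to the logarithm on the right.

\section{Volume of the totally positive matrices}

The main result of this section contains Theorem~\ref{main:product} as the case $\beta=1$, by~\eqref{vol integral}.

\begin{theorem}\label{thm:beta}
For all $p,q\ge1$ and $\beta>0$,
\[
\int_{\TP_{pq}}D(A)^{\beta-1}e^{-|A|}\,dA=\prod_{i=1}^p\prod_{j=1}^q\frac{\Gamma(i\beta)\,\Gamma(j\beta)}{\Gamma((i+j-1)\beta)}.
\]
\end{theorem}

Before the proof, we record Whitney's reduction in the form that we need.
We regard $\TP_{0,q}$ as a single point, at which $D=1$.

\begin{lemma}\label{lem:peel}
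Given $a\in\R_{>0}^q$ and $A'\in\R^{(p-1)\times q}$, define $A\in\R^{p\times q}$ by
\[
A_{pj}=a_j,\qquad A_{sj}=a_j\sum_{j'\ge j}A'_{sj'}\quad(s<p).
\]
This restricts to a diffeomorphism $\R^q_{>0}\times\TP_{p-1,q}\to\TP_{pq}$, under which
\[
dA=\prod_ja_j^{p-1}\,da\,dA',\qquad D(A)=D(A')\prod_ja_j^p.
\]
\end{lemma}

\begin{proof}
The map is a diffeomorphism from $\R^q_{>0}\times\R^{(p-1)\times q}$ onto the matrices with positive last row, and its Jacobian is triangular with the stated determinant.
For the other claims we may rescale the columns and assume that every $a_j=1$.
Then $A'_{sj}=A_{sj}-A_{s,j+1}$, where $A_{s,q+1}=0$.
For $R\subseteq[p-1]$ of size $m$, subtracting adjacent columns gives
\begin{align}
\det A'_{R,[j,\,j+m-1]}&=\det A_{R\cup\{p\},[j,\,j+m]}\qquad(j+m\le q),\label{minor1}\\
\det A'_{R,[q-m+1,\,q]}&=\det A_{R,[q-m+1,\,q]}.\label{minor2}
\end{align}
If $A$ is totally positive, then so is $A'$, by these identities and Fekete's criterion.

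Conversely, let $A'$ be totally positive.
The minors of $A$ with consecutive columns which use row $p$ are positive by~\eqref{minor1}.
The first $p-1$ rows of $A$ form the product $A'T$, where $T$ is the lower triangular matrix of ones.
All minors of $T$ are nonnegative and its principal minors equal $1$, so the minors of $A'T$ are positive by Cauchy--Binet.
Thus $A$ is totally positive.

Finally, each diagonal of $A$ ends either in row $p$, or in column $q$ above row $p$.
Accordingly, \eqref{minor1} or~\eqref{minor2} matches its factor in $D(A)$ with a factor of $D(A')$.
The one exception is $A_{p1}=1$.
Hence $D(A)=D(A')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:beta}]
Call the integral $I_p$, with $I_0=1$.
In the coordinates of Lemma~\ref{lem:peel}, put $S_j=a_1+\dots+a_j$ and $A''_{sj}=S_jA'_{sj}$.
Then $A''$ is totally positive exactly when $A'$ is, and
\[
|A|=S_q+|A''|,\qquad D(A')^{\beta-1}dA'=\prod_jS_j^{-(p-1)\beta}\cdot D(A'')^{\beta-1}dA''.
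\]
Therefore the integral factors:
\[
I_p=I_{p-1}\int_{\R^q_{>0}}\prod_{j=1}^qa_j^{\beta-1}e^{-a_j}\Bigl(\frac{a_j}{S_j}\Bigr)^{(p-1)\beta}da.
\]
If the $a_j$ are independent Gamma$(\beta)$ variables, then $S_q$ and the ratios $B_j=a_j/S_j$ are independent.
Moreover $B_1=1$, and $B_j\sim\mathrm{Beta}(\beta,(j-1)\beta)$ for $j\ge2$.
Thus
\[
\frac{I_p}{I_{p-1}}=\prod_{j=1}^q\Gamma(\beta)\,\E B_j^{(p-1)\beta}=\prod_{j=1}^q\frac{\Gamma(p\beta)\,\Gamma(j\beta)}{\Gamma((p+j-1)\beta)}.\qedhere
\]
\end{proof}

\begin{remark}
The proof also gives an exact sampler.
For $\beta=1$, under the normalized measure on $\TP_{pq}$, the variables $A''$, $S_q\sim\mathrm{Gamma}(q)$, and $B_j\sim\mathrm{Beta}(p,j-1)$ are independent, and $a_j/S_{j'}=B_j\prod_{j<m\le j'}(1-B_m)$.
Now iterate.
Take independent $B_{ij}\sim\mathrm{Beta}(i,j-1)$, with $B_{i1}=1$, and let a walker at $(i,j)$ step down with probability $B_{ij}$ and left otherwise.
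Row $s$ of $A$ is an independent Gamma$(q)$ variable times the distribution of the column in which the walker started at $(s,q)$ leaves the grid.
This is an inhomogeneous version of the beta random walk of~\cite{BC}.
\end{remark}

\begin{corollary}\label{cor:universal}
Let the entries of a $p\times q$ matrix, $2\le p\le q$, be independent with density $f$.
Suppose that for some $b,c>0$ we have $f\ge c$ on $(0,c)$ and $f(x)\le be^{-cx}$ for $x>0$.
Then the matrix is totally positive with probability $\Vol(\T_{pq})\,e^{O(pq\log p)}$, where the implied constant depends on $b$ and $c$.
For $p=q=n$, the logarithm of this probability is $-\frac{4\log2-1}{3}n^3+O(n^2\log n)$.
\end{corollary}

\begin{proof}
By~\eqref{vol integral} and scaling, the probability is at most $(b/c)^{pq}\Vol(\T_{pq})$.
For the lower bound, consider the positive matrices whose column sums are less than $c$.
This set has Lebesgue measure $(c^p/p!)^q$.
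Total positivity depends only on the normalized columns.
These are independent and uniform on a simplex, both for a uniform point of this set and for an exponential matrix.
So the probability is at least $c^{pq}(c^p/p!)^q\Vol(\T_{pq})$.
The last claim follows from Theorem~\ref{main:product}, Stirling's formula, and
\[
\int_0^1\!\!\int_0^1\bigl((x+y)\log(x+y)-x\log x-y\log y\bigr)\,dx\,dy=\frac{4\log2-1}{3}.\qedhere
\]
\end{proof}

We finish the section with the link to the Monge polytope mentioned in the introduction.

\begin{proposition}\label{prop:Monge}
If $A$ is a $p\times q$ matrix with independent Gamma$(t)$ entries, then $\P(A\in\TP_{pq})\to\Vol(\M_{pq})$ as $t\to0$.
\end{proposition}

\begin{proof}
The entries of $M=(-t\log A_{ij})$ have density $e^{-x}\exp(-e^{-x/t})/\Gamma(1+t)$, which converges in $L^1$ to the standard exponential density.
So we may replace $M$ by an exponential matrix, which is Monge with probability $\Vol(\M_{pq})$.
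If $M$ violates~\eqref{Monge}, then $(e^{-M_{ij}/t})$ has a negative $2\times2$ minor.
If $M$ satisfies~\eqref{Monge} strictly, then in every square submatrix the identity permutation is the unique one of minimum total cost.
In that case all minors of $(e^{-M_{ij}/t})$ are positive for small $t$.
The remaining matrices form a null set, so dominated convergence applies.
\end{proof}

\section{Height functions and their associated Gibbs measure}\label{sec:heights}

From now on, $1\le k\le l$ and $n=k+l$.
In this section we rewrite~\eqref{Haar} in terms of a random height function, and then estimate the probabilities of its local moves.

\subsection*{Paths and heights}

Iterating Lemma~\ref{lem:peel} parametrizes $\TP_{kl}$ by $w\in\R_{>0}^{k\times l}$, with
\begin{equation}\label{network}
A_{sj}=\sum_{j_s\ge\dots\ge j_k=j}w_{s,j_s}\cdots w_{k,j_k},\qquad
D(A)=\prod_{i,j}w_{ij}^{\,i},\qquad dA=D(A)\prod_{i,j}\frac{dw_{ij}}{w_{ij}}.
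\end{equation}
Consider the directed graph on $\{0,\dots,k\}\times[l]$, drawn in matrix coordinates.
It has leftward edges $(i,j)\to(i,j-1)$ of weight $1$ for $i<k$, and downward edges $(i-1,j)\to(i,j)$ of weight $w_{ij}$.
Then $A_{sj}$ is the total weight of the paths which enter $(s-1,l)$ from the right and end at $(k,j)$.
By the Lindstr\"om--Gessel--Viennot lemma~\cite{GV}, $\det A_{R,J}$ is the total weight of the vertex-disjoint families of such paths with sources $R$ and sinks $J$.

\begin{dfn}
A \emph{height function} is an integer array $(h_{ij})_{0\le i\le k,\,0\le j\le l}$ with $h_{0j}=h_{i0}=0$ and
\begin{equation}\label{height}
h_{i,j-1}\le h_{ij},\qquad h_{i-1,j}\le h_{ij},\qquad h_{ij}\le h_{i-1,j-1}+1\qquad(i\in[k],\ j\in[l]).
\end{equation}
These inequalities force each of the differences
\begin{equation}\label{differences}
\eta_{ij}\coloneqq h_{ij}-h_{i,j-1},\qquad h_{ij}-h_{i-1,j},\qquad h_{ij}-h_{i-1,j-1}
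\end{equation}
to lie in $\{0,1\}$.
We say that $h$ has a \emph{step} at $(i,j)$ if $\eta_{ij}=1$.
Let $\Omega$ be the set of pairs $(h,h')$ of height functions which agree in row $k$ and in column $l$.
We write $\eta'$ for the steps of $h'$.
\end{dfn}

Given a family of paths, let $h_{ij}$ count its downward edges into the vertices $(i,1),\dots,(i,j)$.
By conservation of flow, the differences~\eqref{differences} count the paths entering $(i,j)$ from above, the paths entering $(i-1,j)$ from the right, and the paths visiting $(i-1,j)$, respectively.
Hence vertex-disjoint families correspond bijectively to height functions.
The last column and the last row of $h$ record the sources and the sinks.
Summing the squares of all minors, we obtain
\begin{equation}\label{Z}
\det(I_k+AA^t)=Z(w)\coloneqq\sum_{(h,h')\in\Omega}\ \prod_{i,j}w_{ij}^{\eta_{ij}+\eta'_{ij}}.
\end{equation}

\subsection*{The cyclically symmetric point}

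The orthogonal map $\sigma(v)=(v_2,\dots,v_n,(-1)^{k-1}v_1)$ has $n$ distinct eigenvalues, and permutes the Pl\"ucker coordinates cyclically.
Let $V_0$ be the real subspace whose complexification is spanned by the vectors $(1,z,\dots,z^{n-1})$, where $z$ runs over the $k$ roots of $z^n=(-1)^{k-1}$ closest to $1$.
Then $\sigma V_0=V_0$ and $V_0\in\Gr_{k,n}^{>0}$; see~\cite[\S1]{Karp}.
The spanning vectors are orthogonal and have length $\sqrt n$.
So Vandermonde's formula shows that at $V_0$, every cyclic interval $I$ satisfies
\begin{equation}\label{delta}
\frac{|\Delta_I|}{\|\Delta\|}=\delta\coloneqq n^{-k/2}\prod_{j=1}^{k-1}\Bigl(2\sin\frac{\pi j}{n}\Bigr)^{k-j}.
\end{equation}
Let $w^\circ$ be the weights of $V_0$.
From now on, $\P$ is the probability measure on $\Omega$ proportional to the summands of $Z(w^\circ)$.
It is symmetric in $h$ and $h'$.

\begin{proposition}\label{prop:reduction}
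We have $\E h_{ij}=ij/n$ for all $i,j$.
Moreover,
\[
\nu_{k,n}=\frac{\delta^n\,U}{W},\qquad U\coloneqq\int_{\R^{k\times l}}e^{-\frac n2\Lambda(\xi)}\,d\xi,
\]
where
\[
\Lambda(\xi)\coloneqq\log\E\exp\Bigl(\sum_{i,j}\xi_{ij}\bigl(\eta_{ij}+\eta'_{ij}-2i/n\bigr)\Bigr).
\]
\end{proposition}

\begin{proof}
By~\eqref{Haar}, \eqref{network}, and~\eqref{Z}, we have $\nu_{k,n}=W^{-1}\int\Psi\prod dw_{ij}/w_{ij}$, where
\[
\Psi=Z(w)^{-n/2}\prod_{i,j}w_{ij}^{\,i}=\prod_{\text{cyclic intervals }I}\frac{|\Delta_I|}{\|\Delta\|}.
\]
At $V_0$ we have $\Psi=\delta^n$, so the substitution $w_{ij}=w^\circ_{ij}e^{\xi_{ij}}$ gives the formula for $\nu_{k,n}$.

The function $\Psi$ is $\sigma$-invariant, so its gradient at $V_0$ is a $\sigma$-invariant element of the tangent space $\operatorname{Hom}(V_0,V_0^\perp)$.
Such an element vanishes, because $\sigma$ has disjoint spectra on $V_0$ and $V_0^\perp$.
Differentiating $\log\Psi$ with respect to $\log w_{ij}$ now gives $i=\frac n2\E(\eta_{ij}+\eta'_{ij})$.
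Thus $\E\eta_{ij}=i/n$, and summing along row $i$ finishes the proof.
\end{proof}

We will also use the coordinates $x_{ij}=\xi_{ij}-\xi_{i,j+1}$, where $\xi_{i,l+1}=0$.
They satisfy $dx=d\xi$ and $\sum\xi_{ij}\eta_{ij}=\sum x_{ij}h_{ij}$.

\subsection*{Local moves}

Glue two copies of the grid along row $k$ and column $l$, and view $(h,h')$ as a single function $H$ on the resulting set of \emph{sites}.
For a site $u$, call an event \emph{$u$-increasing} or \emph{$u$-decreasing} if it is increasing or decreasing as a function of $H-H(u)$.

\begin{lemma}\label{lem:FKG}
Fix a site $u$.
Let $B$ be either $\Omega$ or a nonempty event of the form $\{H(v)-H(u)=c\}$.
Then the conclusions of the FKG inequality hold under $\P(\,\cdot\mid B)$ for events which are $u$-increasing or $u$-decreasing on $B$.
\end{lemma}

\begin{proof}
The map $H\mapsto f=H-H(u)$ is injective.
Its image on $B$ consists of the integer functions which vanish at $u$, are constant on the union of the zeroth rows and columns, satisfy~\eqref{height} in both copies, and satisfy the condition defining $B$.
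Apart from $f(u)=0$, each condition is a conjunction of inequalities $f(v)-f(v')\le\text{const}$.
All of them are preserved by maxima and minima.
The logarithm of the weight is linear in the differences $\eta$ and $\eta'$, and hence linear in $f$.
\end{proof}

We identify $(i,j)\in[k]\times[l]$ with the corresponding site of the first copy, which is shared by the second copy if $i=k$ or $j=l$.
Put
\[
\alpha_u^\pm\coloneqq\P(H\pm\1_u\in\Omega),\qquad\rho_j\coloneqq\frac{\min(j,\,l+1-j)}{2n}.
\]
The $s$th smallest of the $\rho_j$ is at least $s/(4n)$.
Hence for any set $Q$ of $t\ge1$ columns,
\begin{equation}\label{rho sum}
\sum_{j\in Q}\log\frac1{\rho_j}\le t\log\frac{4en}{t}.
\end{equation}

\begin{lemma}\label{lem:flip}
For $u=(i,j)\in[k]\times[l]$, we have $\alpha_u^\pm\ge(i/n)\rho_j^2$.
\end{lemma}

\begin{proof}
By~\eqref{height}, the two moves are allowed exactly under the following conditions.
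Their probabilities come from $\E h_{ij}=ij/n$, since the differences~\eqref{differences} take values in $\{0,1\}$.
\[
\begin{array}{l|c||l|c}
\text{lowering $H(u)$}&\text{probability}&\text{raising $H(u)$}&\text{probability}\\\hline
h_{ij}-h_{i,j-1}=1&i/n&h_{i,j+1}-h_{ij}=1&i/n\\
h_{ij}-h_{i-1,j}=1&j/n&h_{i+1,j}-h_{ij}=1&j/n\\
h_{i+1,j+1}-h_{ij}=0&(n-i-j-1)/n&h_{ij}-h_{i-1,j-1}=0&(n-i-j+1)/n
\end{array}
\]
Conditions referring to sites outside the grid are omitted.
If $u$ is shared, the conditions are imposed on $h'$ as well.
The events on the left are $u$-decreasing and those on the right are $u$-increasing.
By Lemma~\ref{lem:FKG}, $\alpha_u^\pm$ is at least the product of the probabilities of the distinct events involved.

Suppose that $j<l$.
Each move involves exactly one event from the first line of the table, since for $i=k$ that event is the same for $h$ and $h'$.
It also involves exactly two other events, each of probability at least $\rho_j$.

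Suppose that $j=l$.
The event in the second line, if present, is the same for $h$ and $h'$ and has probability at least $1/2$.
There are at most two other events, each of probability at least $1/n$.
Thus $\alpha^\pm_u\ge1/(2n^2)\ge(i/n)\rho_l^2$.
\end{proof}

\begin{lemma}\label{lem:single}
There are functions $\kappa_u\colon\R\to[0,\infty)$, for $u=(i,j)\in[k]\times[l]$, such that
\[
\Lambda\ge\frac13\sum_u\kappa_u(x_u)
\qquad\text{and}\qquad
\int_\R e^{-\theta n\kappa_u(x)}\,dx\le\frac{C\,g(i)}{\theta\rho_j^2}\quad\text{for all }0<\theta\le1.
\]
\end{lemma}

\begin{proof}
Let $m_u=2$ if $u$ is shared, and $m_u=1$ otherwise.
Put $r=(\alpha^-_u,\alpha^+_u)/(\alpha_u^-+\alpha_u^+)$ and
\[
\kappa_u(x)=(\alpha_u^-+\alpha_u^+)\,K_r(m_ux,0).
\]
Split $[k]\times[l]$ into three classes according to $i+j$ modulo $3$.
Fix a class, and let $\G$ be generated by the values of $H$ at all other sites.
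No inequality in~\eqref{height} involves two sites of the class, so the values on the class are conditionally independent.

Each of these values is either forced, or free to take two consecutive values.
In the latter case the odds of the two values depend only on $u$, because the logarithm of the weight is linear in $H$.
The site $u$ is free and at its upper value with probability $\alpha_u^-$, and it is free and at its lower value with probability $\alpha_u^+$.
So the conditional law of a free value is $r$.
Lemma~\ref{lem:Jensen}, applied to $Y=\sum x_{ij}(h_{ij}+h'_{ij})$, now shows that $\Lambda$ is at least the sum of $\kappa_u(x_u)$ over the class.
Averaging over the three classes proves the first claim.

By Lemma~\ref{lem:Dirichlet}, \eqref{g bounds}, and Lemma~\ref{lem:flip}, the integral equals
\[
\frac{g(\theta n\alpha_u^-)\,g(\theta n\alpha_u^+)}{m_u\,g(\theta n(\alpha_u^-+\alpha_u^+))}\le C\,g(\theta i\rho_j^2)\le\frac{C\,g(i)}{\theta\rho_j^2}.\qedhere
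\]
\end{proof}

\section{Volume of the positive Grassmannian}

\begin{theorem}[Restatement of Theorem~\ref{main:uniform}]\label{thm:uniform}
For all $1\le k\le n/2$, with $\delta$ as in~\eqref{delta} and with absolute implied constants,
\[
\nu_{k,n}=\delta^n\Bigl(\frac nk\Bigr)^{kn/2}e^{O(kn)}
\qquad\text{and}\qquad
\log\delta=-\frac{n^2}{2\pi^2}\sum_{m=1}^\infty\frac{\sin^2(\pi mk/n)}{m^3}+O(k).
\]
\end{theorem}

Lemma~\ref{lem:single} will bound $U$ from above.
We first prove a lower bound, in a form which is also precise enough for Theorem~\ref{main:fixed}.
Put
\[
\gamma_k\coloneqq\tfrac12\,g(k/2)\prod_{i=1}^{k-1}g(i),\qquad
X\coloneqq\prod_{i=1}^{k-1}\prod_{j=1}^l\Bigl(1+\frac{\eta_{ij}\eta'_{ij}}{i}\Bigr).
\]

\begin{lemma}\label{lem:lower}
We have $U\ge\gamma_k^{\,l}\,(\E X)^{-n/2}$ and $1\le X\le e^k$.
\end{lemma}

\begin{proof}
Consider the probability density
\[
f(\xi)=\gamma_k^{-l}\exp\Bigl(\sum_{i,j}i\,\xi_{ij}-\sum_{i<k}\sum_ji\,(e^{\xi_{ij}}-1)-\frac k2\sum_j(e^{2\xi_{kj}}-1)\Bigr).
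\]
Under $f$ the coordinates are independent.
The variables $e^{\xi_{ij}}$ for $i<k$, and $e^{2\xi_{kj}}$, are gamma distributed with mean $1$ and shapes $i$ and $k/2$, respectively.
Write $Y=\sum\xi_{ij}(\eta_{ij}+\eta'_{ij})$.
Two applications of Jensen's inequality give
\[
\log U\ge\E_f\Bigl[-\frac n2\Lambda-\log f\Bigr]
=l\log\gamma_k-\frac n2\,\E_f\log\E\,e^Y
\ge l\log\gamma_k-\frac n2\log\E\,\E_f\,e^Y.
\]
For $i<k$ we have $\E_fe^{\xi_{ij}}=1$ and $\E_fe^{2\xi_{ij}}=1+1/i$.
In row $k$ we have $\eta_{kj}=\eta'_{kj}$ and $\E_fe^{2\xi_{kj}}=1$.
Hence $\E_fe^Y=X$.
Finally, row $i$ contains $h_{il}\le i$ steps, so it contributes a factor of at most $(1+1/i)^i\le e$ to $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Lemma~\ref{lem:single} with $\theta=1/6$, together with~\eqref{rho sum} and Lemma~\ref{lem:lower}, gives
\[
\gamma_k^{\,l}\,e^{-kn/2}\le U\le\prod_{i,j}\frac{C\,g(i)}{\rho_j^2}\le e^{O(kn)}\prod_{i=1}^kg(i)^l.
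\]
Both $\gamma_k$ and $\prod_{i\le k}g(i)$ equal $k^{-k/2}e^{O(k)}$.
Hence $U=k^{-kl/2}e^{O(kn)}$.

By Stirling's formula, $\Gamma((l+i)/2)/\Gamma(i/2)=n^{l/2}e^{O(n)}$ uniformly for $i\le k\le l$.
Hence $W=n^{-kl/2}e^{O(kn)}$.
Proposition~\ref{prop:reduction} now gives $\nu_{k,n}=\delta^n(n/k)^{kl/2}e^{O(kn)}$.
We may replace $kl$ by $kn$ in the exponent, because $k^2\log(n/k)\le kn$.

To estimate $\delta$, write $\log(2\sin\pi u)=\log(2\pi u)+\varphi(u)$, where $\varphi$ is smooth on $[0,1/2]$.
The function $(k-t)\varphi(t/n)$ vanishes at $t=0$ and $t=k$, and has bounded derivative in between.
So its sum over the integers in $[0,k]$ differs from its integral by $O(k)$.
Also, by Stirling's formula,
\[
\sum_{j=1}^{k-1}(k-j)\log\frac{2\pi j}{n}=\binom k2\log\frac{2\pi}n+\sum_{j=1}^{k-1}\log j!
=\int_0^k(k-t)\log\frac{2\pi t}{n}\,dt+\frac k2\log n+O(k).
\]
The term $\frac k2\log n$ cancels the prefactor in~\eqref{delta}.
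With $a=k/n$, we conclude that
\[
\log\delta=n^2\int_0^a(a-u)\log(2\sin\pi u)\,du+O(k).
\]
It remains to insert the Fourier series $\log(2\sin\pi u)=-\sum_{m\ge1}\cos(2\pi mu)/m$, and to use
\[
\int_0^a(a-u)\cos(2\pi mu)\,du=\frac{\sin^2(\pi ma)}{2\pi^2m^2}.
\]
For $a=1/2$, the resulting series is $\sum_{m\text{ odd}}m^{-3}=\frac78\zeta(3)$, which gives the special case stated in Theorem~\ref{main:uniform}.
\end{proof}

\section{Grassmannians of fixed rank}

\begin{theorem}[Restatement of Theorem~\ref{main:fixed}]\label{thm:fixed}
For fixed $k$ and $n\to\infty$, we have $U^{1/n}\to\gamma_k$ and $n^{\binom k2}\nu_{k,n}^{1/n}\to c_k$.
\end{theorem}

The idea is that the steps of $H$ are far apart, so that we can resample many neighboring sites at once.
Fix an integer $L\ge3$, and let $n$ be large in terms of $k$ and $L$.
In this section, constants in $O(\cdot)$ may depend on $k$, and constants in $O_L(\cdot)$ may also depend on $L$.

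A \emph{block} is a set of columns $J=\{c+1,\dots,c+L\}$, where $L$ divides $c$ and $n/L\le c\le n-2n/L$.
All but $O(n/L)$ columns lie in blocks.

\begin{lemma}\label{lem:two steps}
Let $J$ be a block, and let $(i,j)$ and $(i',j')$ be distinct elements of $[k]\times J$ with $|i-i'|\le1$.
Then $\P(\eta_{ij}=\eta_{i'j'}=1)=O_L(n^{-2})$.
\end{lemma}

\begin{proof}
By symmetry, we may assume that we are in one of the three cases below.
In each case we choose a site $u$ and events $B$ and $F$ as indicated, and we put $E=\{\eta_{ij}=1\}$.
\[
\begin{array}{l|c|c|c|c}
\text{case}&u&B&\P(B)&F\\\hline
i'=i,\ j'>j&(i,j)&\Omega&1&\{h_{ij'}>h_{ij}\}\\
i'=i+1,\ j'>j&(i,j)&\{h_{i+1,j}=h_{ij}\}&1-j/n&\{h_{i+1,j'}>h_{i+1,j}\}\\
i'=i+1,\ j'\le j&(i,j-1)&\{h_{i+1,j}=h_{i,j-1}+1\}&(i+j)/n&\{h_{i+1,j'-1}<h_{i+1,j}\}
\end{array}
\]
In every case $E\subseteq B$ by~\eqref{height}, and $\P(B)\ge1/L$.
The event $F$ contains $\{\eta_{i'j'}=1\}$.
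It requires a step at one of at most $L$ given positions, so $\P(F)\le kL/n$.

On $B$, in the first two cases, $E$ is $u$-decreasing and $F$ is $u$-increasing.
In the third case the roles are reversed.
Lemma~\ref{lem:FKG} therefore gives
\[
\P(E\cap F)\le\frac{\P(E)\,\P(F)}{\P(B)}\le\frac{k^2L^2}{n^2}.\qedhere
\]
\end{proof}

A \emph{window} is a set $\{i\}\times J$ in one of the two copies, where $i\in[k]$ and $J=\{c+1,\dots,c+L\}$ is a block.
For $i=k$, the window is shared by the two copies.
Its \emph{interior} consists of the sites $(i,j)$ with $c<j<c+L$.
Call a window \emph{good} if it contains exactly one step, and the windows directly above and below it contain none.
For $i=k$, this refers to row $k-1$ of both copies.

Goodness is determined by the values of $H$ in columns divisible by $L$, and these columns meet no interior.
Let $\G$ be generated by the values of $H$ outside the interiors of the good windows.

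\begin{lemma}\label{lem:windows}
Given $\G$, the positions of the steps in the good windows are independent.
The position in $\{i\}\times J$ has a law $r=(r_j)_{j\in J}$ which depends only on $i$ and $J$.
If $\lambda$ is the probability that this window is good, then uniformly for $j\in J$,
\[
\lambda r_j=\frac in+O_L(n^{-2}),\qquad r_j=\frac1L+O_L(n^{-1}).
\]
\end{lemma}

\begin{proof}
In a good window the height rises from some value $m$ in column $c$ to $m+1$ in column $c+L$.
The adjacent rows are constant on the columns $c,\dots,c+L$.
By~\eqref{height}, row $i-1$ equals $m$ there, and row $i+1$, if it exists, equals $m+1$.
Thus every position of the step in $J$ is allowed.
Two good windows in the same block are never adjacent, so these choices do not interact.
Their weights are $w^\circ_{ij}$ for $i<k$, and $(w^\circ_{kj})^2$ for $i=k$.
This proves the first two claims.

Next, $\lambda r_j$ is the probability that the window is good and has its step at $(i,j)$.
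By Lemma~\ref{lem:two steps}, applied to $h$ and to $h'$, this differs from $\P(\eta_{ij}=1)=i/n$ by $O_L(n^{-2})$.
Summing over $j\in J$ gives $\lambda=Li/n+O_L(n^{-2})$, and the estimate for $r_j$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
We begin with the lower bound.
Let $i<k$, and let $j$ lie in a block.
The variable $\eta'_{ij}$ is determined by $\G$ and by the step positions in good windows of the second copy.
Splitting according to whether the window of $h$ containing $(i,j)$ is good, and using Lemma~\ref{lem:windows}, we get
\[
\P(\eta_{ij}=\eta'_{ij}=1)\le r_j\,\P(\eta'_{ij}=1)+O_L(n^{-2})=\frac{i}{Ln}+O_L(n^{-2}).
\]
For the other $O(n/L)$ columns, we use the bound $i/n$.
Summing over $i$ and $j$ gives $\P(X>1)\le O(1/L)+O_L(1/n)$.
Since $L$ is arbitrary and $X\le e^k$, it follows that $\E X\to1$.
Lemma~\ref{lem:lower} now yields $\liminf U^{1/n}\ge\gamma_k$.

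For the upper bound, write $\xi_{i,J}=(\xi_{ij})_{j\in J}$.
Apply Lemmas~\ref{lem:Jensen} and~\ref{lem:windows}, noting that for $i<k$ the two copies contribute equally.
We obtain
\begin{equation}\label{window bound}
\frac n2\Lambda\ \ge\ \sum_J\Bigl(\sum_{i<k}n\lambda\,K_r(\xi_{i,J})+\frac{n\lambda}2\,K_r(2\xi_{k,J})\Bigr),
\end{equation}
where $\lambda$ and $r$ depend on the window.
The term for $\{i\}\times J$ is a function of the coordinates $x_u$ in the interior of that window.

Let $Q$ be the set of the $O(n/L)$ columns which meet no interior.
Lemma~\ref{lem:single} gives
\begin{equation}\label{leftover bound}
\frac n2\Lambda\ \ge\ \frac n6\sum_{u\in[k]\times Q}\kappa_u(x_u).
\end{equation}
Put $\theta=1/L$, and add $1-\theta$ times~\eqref{window bound} to $\theta$ times~\eqref{leftover bound}.
The terms on the right involve disjoint sets of coordinates $x_u$, and together they involve all the coordinates.
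So $U$ is at most a product of integrals.

By Lemmas~\ref{lem:Dirichlet} and~\ref{lem:windows}, the integral belonging to $\{i\}\times J$ converges as $n\to\infty$, uniformly in $J$.
The limit is
\[
\frac{g((1-\theta)i)^L}{g((1-\theta)iL)}\quad\text{if }i<k,
\qquad\qquad
2^{1-L}\,\frac{g((1-\theta)k/2)^L}{g((1-\theta)kL/2)}\quad\text{if }i=k.
\]
The product of these limits over $i\in[k]$ is $\gamma_k^L\,e^{O(\log L)}$, and the number of blocks is $(1+O(1/L))\,n/L$.
By Lemma~\ref{lem:single} and~\eqref{rho sum}, the sites in $[k]\times Q$ contribute at most $e^{O(n(\log L)/L)}$.
Hence
\[
\limsup_{n\to\infty}\frac{\log U}{n}\le\log\gamma_k+O\Bigl(\frac{\log L}{L}\Bigr).
\]
Letting $L\to\infty$ proves that $U^{1/n}\to\gamma_k$.

Finally, by~\eqref{delta}, \eqref{Haar}, and the definition of $g$,
\[
\delta\sim n^{-k/2}\Bigl(\frac{2\pi}{n}\Bigr)^{\binom k2}\prod_{i<k}i!,\qquad
W^{1/n}\sim\Bigl(\frac{2\pi e}{n}\Bigr)^{k/2},\qquad
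\gamma_k=\frac{\Gamma(k/2)}{2}\Bigl(\frac{2e}{k}\Bigr)^{k/2}e^{\binom k2}\prod_{i<k}\frac{(i-1)!}{i^i}.
\]
Substituting these into $\nu_{k,n}^{1/n}=\delta\,U^{1/n}/W^{1/n}$ gives the constant $c_k$.
\end{proof}

\appendix
\section{The constants \texorpdfstring{$c_k$}{ck} in small rank}\label{app}

The comparisons in this appendix are not used in any proof.
The first four constants in Theorem~\ref{main:fixed} are
\[
c_1=\frac12,\qquad c_2=\frac e2,\qquad c_3=\frac{\pi^2e^3}{3\sqrt3},\qquad c_4=\frac{4\pi^4e^6}{9}.
\]
Counting signs and orderings gives $\nu_{1,n}=2^{1-n}$ and $\nu_{2,n}=2^{2-n}/(n-1)!$, in agreement with $c_1$ and $c_2$.

For $k=3$, the event is that $n$ uniform points of the sphere form a convex polygon in the given order.
B\'ar\'any's planar theorem~\cite{Barany} says that the $n$th root of the probability of convex position is asymptotic to $e^2a^3/(4n^2)$.
Here $a$ is the largest affine perimeter of a convex subset of a convex body of area $1$.
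On the sphere with total area normalized to $1$, the corresponding quantity for a circle of angular radius $\phi$ satisfies $a^3=2\pi^2\sin^2\phi\cos\phi$.
Its maximum is $4\pi^2/(3\sqrt3)$.
Inserting this value, and dividing by $n!^{1/n}\sim n/e$ to account for the ordering, predicts $\nu_{3,n}^{1/n}\sim c_3n^{-3}$.
This agrees with Theorem~\ref{main:fixed}.

\begin{thebibliography}{99}

\bibitem{AHL} N.~Arkani-Hamed, S.~He, and T.~Lam, \emph{Stringy canonical forms}, J. High Energy Phys. (2021), no.~2, Paper No.~69.

\bibitem{Barany} I.~B\'ar\'any, \emph{Sylvester's question: the probability that $n$ points are in convex position}, Ann. Probab. \textbf{27} (1999), 2020--2034.

\bibitem{BRSZ} I.~B\'ar\'any, G.~Rote, W.~Steiger, and C.-H. Zhang, \emph{A central limit theorem for convex chains in the square}, Discrete Comput. Geom. \textbf{23} (2000), 35--50.

\bibitem{BC} G.~Barraquand and I.~Corwin, \emph{Random-walk in Beta-distributed random environment}, Probab. Theory Related Fields \textbf{167} (2017), 1057--1116.

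\bibitem{BRS} J.~Bokowski, J.~Richter-Gebert, and W.~Schindler, \emph{On the distribution of order types}, Comput. Geom. \textbf{1} (1992), 127--142.

\bibitem{EJ} W.~Q. Erickson and N.~B. Jones, \emph{A lattice path model for the volume of the Monge polytope}, arXiv:2609.09508 (2026).

\bibitem{FKG} C.~M. Fortuin, P.~W. Kasteleyn, and J.~Ginibre, \emph{Correlation inequalities on some partially ordered sets}, Comm. Math. Phys. \textbf{22} (1971), 89--103.

\bibitem{GKL} P.~Galashin, S.~N. Karp, and T.~Lam, \emph{The totally nonnegative Grassmannian is a ball}, Adv. Math. \textbf{397} (2022), Paper No.~108123.

\bibitem{GN} S.~Gaubert and A.~Niv, \emph{Tropical totally positive matrices}, J. Algebra \textbf{515} (2018), 511--544.

\bibitem{GV} I.~Gessel and G.~Viennot, \emph{Binomial determinants, paths, and hook length formulae}, Adv. Math. \textbf{58} (1985), 300--321.

\bibitem{GuptaNagar} A.~K. Gupta and D.~K. Nagar, \emph{Matrix variate distributions}, Chapman \& Hall/CRC, 2000.

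\bibitem{Karp} S.~N. Karp, \emph{Moment curves and cyclic symmetry for positive Grassmannians}, Bull. Lond. Math. Soc. \textbf{51} (2019), 900--916.

\bibitem{Pinkus} A.~Pinkus, \emph{Totally positive matrices}, Cambridge University Press, 2010.

\bibitem{Postnikov} A.~Postnikov, \emph{Total positivity, Grassmannians, and networks}, arXiv:math/0609764 (2006).

\bibitem{Sheffield} S.~Sheffield, \emph{Random surfaces}, Ast\'erisque \textbf{304} (2005).

\bibitem{Valtr} P.~Valtr, \emph{The probability that $n$ random points in a triangle are in convex position}, Combinatorica \textbf{16} (1996), 567--573.

\bibitem{Whitney} A.~M. Whitney, \emph{A reduction theorem for totally positive matrices}, J. Analyse Math. \textbf{2} (1952), 88--92.

\end{thebibliography}

\end{document}
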